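\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Spectral form of the Lassalle--Nekrasov correspondence]{Spectral form of the Lassalle--Nekrasov correspondence for quasi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Halln\"as and Veselov proved that, for integer coupling $m$, the Hermitisation map on the quasi-invariants of $S_N$ intertwines the symmetric quantum integrals of the trigonometric and the rational harmonic Calogero--Moser systems. We extend their theorem to the whole Chalykh--Veselov algebra of integrals, prove that this algebra is maximal, and find the joint spectral decomposition of both systems for all $N$ and $m$.

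Each generalised eigenspace is the cohomology ring of a smooth projective subvariety of a Hessenberg variety. The integrals act by cup product, and the canonical bilinear form is a twisted Poincar\'e pairing. The hard Lefschetz theorem then gives the Jordan form of the trigonometric Hamiltonian in every isotypic component. We also obtain the correspondence and the decomposition for the root systems $B_N$ and $D_N$.
\end{abstract}

\maketitle

\section{Introduction}

The quantum many-body problems with inverse square interaction go back to Calogero \cite{Cal71}, who treated particles on the line in a harmonic field, and to Sutherland \cite{Sut71}, who treated particles on a circle. In suitable coordinates and gauge their Hamiltonians are $E-L$ and $\cH_N$, where $E=\sum\theta_i$, $\theta_i=x_i\partial_i$, and
$$
L=\sum_{i=1}^N\partial_i^2-\sum_{i<j}\frac{2m}{x_i-x_j}(\partial_i-\partial_j),\qquad
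\cH_N=\sum_{i=1}^N\theta_i^2-m\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\theta_i-\theta_j).
$$
The work of Lassalle \cite{Las91}, Baker and Forrester \cite{BF97} and Nekrasov \cite{Nek97} showed that the two systems are equivalent. On the algebra $\Lambda_N$ of symmetric polynomials, the map $\chi_H=e^{-L/2}$ carries the integrals of the second system to those of the first.

For a positive integer $m$ the operators act on the larger algebra $\cQ_m$ of \emph{quasi-invariants} \cite{CV90,FV02}. It consists of the polynomials $f$ such that $f-s_{ij}f$ is divisible by $(x_i-x_j)^{2m+1}$ for all transpositions $s_{ij}$. Feigin, Halln\"as and Veselov \cite[Theorem 5.5]{FHV21} proved that the diagram
\begin{equation}\label{diagram}
\begin{CD}
\cQ_m @>{\chi_H}>> \cQ_m\\
@V{\cL_p}VV @VV{\cL_p^{\cH}}V\\
\cQ_m @>{\chi_H}>> \cQ_m
\end{CD}
\end{equation}
commutes for $p\in\Lambda_N$. Here $\cL_p$ and $\cL_p^{\cH}$ are the symmetric integrals of the trigonometric and the harmonic system. They also noticed that $\cH_2$ has Jordan blocks, and in their concluding remarks they raised the problem of the spectral decomposition of $\cQ_m$.

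In this paper we extend the correspondence to a maximal family of integrals and solve this problem. Following Chalykh and Veselov \cite{CV90}, we replace $\Lambda_N$ by
$$
\cR_m=\{p\in\C[\mu_1,\dots,\mu_N]:\ p(s_{ij}\mu)=p(\mu)\ \text{ if }\ \mu_i-\mu_j\in\{1,\dots,m\}\}.
$$
Let $V=\C^N$, let $S$ be a diagonal matrix with distinct eigenvalues, and put $v=(1,\dots,1)$. For integers $\lambda_1\ge\dots\ge\lambda_N$ consider the decreasing filtrations $F=(F^a)_{a\in\Z}$ of $V$ with $\dim F^a=\#\{i:\lambda_i\ge a\}$, and define
\begin{equation}\label{XY}
X_\lambda=\{F:\ SF^a\subset F^{a-m}\ \text{for all }a\},\qquad Y_\lambda=\{F\in X_\lambda:\ v\in F^0\}.
\end{equation}
These are smooth projective varieties. Our main result, Theorem \ref{main}, says that \eqref{diagram} commutes for all $p\in\cR_m$ and identifies both of its sides, through an explicit $S_N$-equivariant isomorphism
$$
\cQ_m\cong\bigoplus_\lambda H^*(Y_\lambda,\C).
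$$
The integrals act by cup products, and every cohomology class arises from an integral. Hence the commuting family cannot be enlarged. On each summand $\cH_N$ is a scalar plus an ample class, so its Jordan form is given by the Betti numbers of $Y_\lambda$. We compute these together with the action of $S_N$. The key observation is that the trigonometric Baker--Akhiezer function is an equivariant cohomology class on $X_\lambda$.

Several earlier results are related to ours. Halln\"as \cite{Hal22} gave an isometric version of the correspondence for super-Jack polynomials. Sergeev and Veselov \cite{SV14} described the generalised eigenspaces for Jack--Laurent symmetric functions at special parameters. The structure of $\cQ_m$ as a module over the spherical Cherednik algebra was found by Berest, Etingof and Ginzburg \cite{BEG03}.

On the geometric side, Hessenberg varieties entered the representation theory of Cherednik algebras through affine Springer fibres, see Oblomkov and Yun \cite{OY16} and, for recent work on torus links, \cite{BHM26}. Garner and Kivinen \cite{GK20} constructed an action of the spherical algebra on the homology of Hilbert schemes of plane curves, see also \cite{GSV20}. The condition $v\in F^0$ is suggested by their construction. When $\dim F^0=1$, the variety $Y_\lambda$ is the generic fibre of a map of the kind studied by Abreu and Nigro \cite{AN23}. Our proofs do not use Cherednik algebras.

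Sections \ref{sec:BA}--\ref{sec:Hess} contain the preliminaries and a two-particle example. In Section \ref{sec:spec} we construct the isomorphism, and in Section \ref{sec:LN} we prove the main theorem and compute the Jordan form. Section \ref{sec:form} identifies the bilinear form, and Section \ref{sec:BD} treats the other classical root systems.

\section{Trigonometric Baker--Akhiezer function and quantum integrals}\label{sec:BA}

Put $A_m(x)=\prod_{i<j}(x_i-x_j)^m$, $M=\deg A_m$ and $\delta=(N-1,\dots,1,0)$. We write $\beta\le\beta'$ if $\beta'-\beta$ is a sum of vectors $e_i-e_j$ with $i<j$. The \emph{leading exponent} of a Laurent polynomial is its lexicographically largest exponent. Let $\tQ_m$ be the algebra of Laurent quasi-invariants. Functions involving $x^\mu$ with $\mu\in\C^N$ are regarded as functions of $\log x$, and their quasi-invariance is understood in these coordinates.

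We use the following results of \cite{CV90,VSC93,Cha00}; an account is given in \cite[Sections 2, 3]{Fei05}. Our function is the one in these papers, written in exponential coordinates and multiplied by $A_m(x)$. There is a unique \emph{Baker--Akhiezer (BA) function} $\psi(\mu,x)=x^\mu P(\mu,x)$ such that
\begin{enumerate}
\item[(I)] $P$ is a polynomial in $\mu$ with highest term $A_m(\mu)A_m(x)$;
\item[(II)] $\psi(s_{ij}\mu,x)=\psi(\mu,x)$ if $\mu_i-\mu_j\in\{1,\dots,m\}$.
\end{enumerate}
The function $P$ is a homogeneous polynomial of degree $M$ in $x$. We have
\begin{equation}\label{eig}
\cH_N\psi=h(\mu)\psi,\qquad h(\mu)=\sum_i\mu_i\big(\mu_i+m(N-1)\big)+m^2\binom N3,
\end{equation}
and, with $a_i^\pm(\mu)=\prod_{j\ne i}\big(1\mp\frac{m}{\mu_i-\mu_j}\big)$,
\begin{equation}\label{pieri}
\Big(\sum_i x_i^{\pm1}\Big)\psi(\mu,x)=\sum_i a_i^\pm(\mu)\,\psi(\mu\pm e_i,x).
\end{equation}
For each $p\in\cR_m$ there is a unique differential operator $\cL_p$ with
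$$
\cL_p\psi=p(\mu)\psi .
$$
It has rational coefficients and homogeneity degree zero. Its highest order term is $\bar p(\theta_1,\dots,\theta_N)$, where $\bar p$ is the top homogeneous part of $p$. The map $p\mapsto\cL_p$ is an algebra homomorphism. The operators with $p\in\Lambda_N$ form the usual algebra of symmetric integrals, which is the algebra in \cite{FHV21}; the labelling used there differs from ours by lower order terms.

Expansion of the coefficients of $\cH_N$ in the region $|x_1|>\dots>|x_N|$ gives
\begin{equation}\label{tri}
\cH_Nx^\beta=h(\beta-m\delta)x^\beta+\sum_{\beta'<\beta}c_{\beta'}x^{\beta'}.
\end{equation}

\begin{lemma}\label{psi}
\begin{enumerate}
\item We have $\psi(w\mu,wx)=\psi(\mu,x)$ for all $w\in S_N$.
\item We have $P=\sum_{\nu\le m\delta}P_\nu(\mu)x^\nu$ with $P_{m\delta}(\mu)=\prod_{i<j}\prod_{s=1}^m(\mu_i-\mu_j-s)$.
\item The function $\psi$ is quasi-invariant in $x$. The operator $\cH_N$ preserves $\tQ_m$ and is locally finite on it.
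\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from uniqueness. By \eqref{eig} and \eqref{tri}, a maximal exponent $\nu$ of $P$ satisfies $h(\mu+\nu-m\delta)=h(\mu)$ for all $\mu$, so $\nu=m\delta$. If $i<j$ and $\mu_i-\mu_j\in\{1,\dots,m\}$, then $s_{ij}\mu<\mu$, so $P_{m\delta}(\mu)=0$ by (II). Together with (I) this proves (2).

In terms of $z=\log(x_i/x_j)$, the most singular part of $\cH_N$ at a generic point of $z=0$ is $2(\partial_z^2-2mz^{-1}\partial_z)$. It sends $z^k$ to $2k(k-2m-1)z^{k-2}$. Hence the odd eigenfunction $\psi(\mu,x)-\psi(\mu,s_{ij}x)$ is divisible by $z^{2m+1}$. The same formula shows that $\cH_N$ sends quasi-invariants to functions which are regular at $z=0$ and quasi-invariant. Finally, $\cH_N$ preserves the degree and each space $(x_1\cdots x_N)^{-k}\cQ_m$, so it is locally finite.
\end{proof}

\section{The two-particle case}

Let $N=2$ and $m=1$. Then
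$$
\psi(\mu,x)=x^\mu\big((\mu_1-\mu_2-1)x_1-(\mu_1-\mu_2+1)x_2\big).
$$
Take $\lambda=(l,l-1)$ and $\lambda'=(l-1,l)$. The values of $\psi$ at these points coincide, and a second quasi-invariant comes from a divided difference:
$$
f_0=\psi(\lambda,x)=-2(x_1x_2)^l,\quad
f_1=\lim_{t\to0}\frac{\psi(\lambda+t,x)-\psi(\lambda'+t,x)}{t_1-t_2}=(x_1x_2)^{l-1}(x_1-x_2)^2.
$$
We have $(\cH_2-2l^2)f_1=2f_0$, which is the Jordan block found in \cite{FHV21}.

The divided difference is the localisation formula for an integral over $X_\lambda=\mathbb P^1$. The functions $f_0$ and $f_1$ correspond to the class of a point and to the fundamental class. For $l\ge1$ both are polynomials and $Y_\lambda=\mathbb P^1$. For $l=0$ only $f_0$ is a polynomial and $Y_\lambda$ is a point. For $l<0$ neither is a polynomial and $Y_\lambda$ is empty.

\section{Hessenberg varieties: definition and properties}\label{sec:Hess}

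Cohomology is taken with complex coefficients. On a smooth projective variety we identify it with homology. Fix $\lambda$ and write $X=X_\lambda$, $Y=Y_\lambda$. The diagonal torus $T$ acts on $X$, with fixed points
$$
F_\mu^a=\langle e_i:\mu_i\ge a\rangle,\qquad \mu\in S_N\lambda .
$$
Let $t_i$ be the equivariant Chern class of the line dual to $\C e_i$.

We recall the standard geometry of $X$, see \cite{DPS92,Tym08}. The matrix $S$, taken modulo $\{\xi:\xi F^a\subset F^{a-m}\text{ for all }a\}$, is a section of a vector bundle on the flag variety with zero locus $X$. At $F_\mu$ its derivative is given by $\ad_S$. It is surjective, and its kernel is the sum of the lines $\Hom(\C e_i,\C e_j)$ with $\mu_i-\mu_j\in\{1,\dots,m\}$. The locus where the derivative is not surjective is closed and $T$-stable and has no fixed points, so it is empty. Thus $X$ is smooth and of pure dimension, and the equivariant Euler class at $F_\mu$ is
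$$
\varepsilon_\mu(t)=\prod_{\mu_i-\mu_j\in\{1,\dots,m\}}(t_i-t_j).
$$

The intersection $C_\mu$ of $X$ with the orbit of $F_\mu$ under the lower triangular group is a Bia{\l}ynicki-Birula cell \cite{BB73}. Its tangent weights at $F_\mu$ are the factors of $\varepsilon_\mu$ with $i<j$, and we denote their number by $\ell(\mu)$. The classes $[\overline C_\mu]$ form a basis of $H_*(X)$. On $C_\mu$ we have
\begin{equation}\label{cell}
\dim F^a\cap\langle e_{k+1},\dots,e_N\rangle=\#\{i>k:\mu_i\ge a\}.
\end{equation}
By semicontinuity, $F_{\mu'}\in\overline C_\mu$ implies $\mu'\le\mu$.

By the theorem of Goresky, Kottwitz and MacPherson \cite{GKM98}, the ring $H_T^*(X)$ consists of the tuples of polynomials $(\alpha_\mu(t))_{\mu\in S_N\lambda}$ such that
\begin{equation}\label{GKM}
\alpha_\mu\equiv\alpha_{s_{ij}\mu}\mod (t_i-t_j)\qquad\text{if }\mu_i-\mu_j\in\{1,\dots,m\},
\end{equation}
and $H^*(X)=H_T^*(X)/(t_1,\dots,t_N)$. Tuples of power series satisfying \eqref{GKM} also define classes in $H^*(X)$. The equivariant integral is the sum $\sum_\mu\alpha_\mu/\varepsilon_\mu$. It is regular in $t$, and its value at $t=0$ is the ordinary integral. The group $S_N$ acts by Tymoczko's \emph{dot action} $(w\alpha)_{w\mu}(wt)=\alpha_\mu(t)$.

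For $p\in\cR_m$ the tuple $\alpha_\mu(t)=p(\mu+t)$ satisfies \eqref{GKM}, because $s_{ij}(\mu+t)=s_{ij}\mu+t$ when $t_i=t_j$. This defines an algebra homomorphism
$$
\kappa_\lambda\colon\cR_m\to H^*(X_\lambda).
$$
For $p\in\Lambda_N$ the class $\kappa_\lambda(p)-p(\lambda)$ is nilpotent.

\begin{proposition}\label{onto}
For any finite set of $\lambda$, the map $(\kappa_\lambda)\colon\cR_m\to\bigoplus_\lambda H^*(X_\lambda)$ is surjective. Moreover,
$$
\kappa_\lambda(h)=h(\lambda)+2\omega_\lambda,
$$
where $\omega_\lambda$ is an $S_N$-invariant ample class.
\end{proposition}

\begin{proof}
Let $\Pi_{ijs}$ be the hyperplane $\mu_i-\mu_j=s$, where $1\le s\le m$. The algebra $\cR_m$ is the kernel of the map
$$
\C[\mu]\to\bigoplus\C[\Pi_{ijs}],\qquad p\mapsto\big((p-s_{ij}p)|_{\Pi_{ijs}}\big),
$$
of finitely generated $\Lambda_N$-modules. Complete at the maximal ideal $\mathfrak m_\lambda\subset\Lambda_N$ of the orbit $S_N\lambda$. Completion is exact and turns $\C[\mu]$ into $\bigoplus_{\mu\in S_N\lambda}\C[[t]]$. So the completion of $\cR_m$ is the ring of tuples of power series satisfying \eqref{GKM}, which maps onto $H^*(X_\lambda)$. Since $\kappa_\lambda(\mathfrak m_\lambda)$ is nilpotent, $\kappa_\lambda$ is surjective. The Chinese remainder theorem gives the statement for several $\lambda$.

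The difference $h(\mu+t)-h(\lambda)-2(\mu,t)$ is independent of $\mu\in S_N\lambda$ and vanishes at $t=0$, so it is zero in $H^*(X)$. The dot-invariant tuple $(\mu,t)$ represents $\omega_\lambda=\sum_a c_1\big((F^a)^*\big)$, which is ample by the Pl\"ucker embeddings.
\end{proof}

Let $\iota\colon Y\to X$ be the inclusion, $r(\lambda)=\dim F^0$, and $Y^i=\{F\in X:e_i\in F^0\}$.

\begin{proposition}\label{Y}
The variety $Y$ is empty or smooth of pure codimension $N-r(\lambda)$ in $X$, and $[Y]=c_{\rm top}(V/F^0)$. The map $\iota^*\colon H^*(X)\to H^*(Y)$ is surjective. The map $\iota_*$ is injective, and
\begin{equation}\label{inter}
\iota_*H_*(Y)=\bigcap_{i=1}^N\operatorname{Im}\big(H_*(Y^i)\to H_*(X)\big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $F^0\ne0$. Let $\pi\colon Z\to X$ be the bundle of lines in $F^0$, and let $\varphi\colon Z\to\mathbb P(V)$ be the natural map. The variety $Z$ is smooth and projective, $\varphi$ is $T$-equivariant, and its fibres over $[v]$ and $[e_i]$ are $Y$ and $Y^i$. Let $U_i\subset Z$ be the preimage of the affine chart centred at $[e_i]$, and put $U=\bigcap U_i$. The torus $T'=T/\C^*$ acts simply transitively on the intersection of the charts, so $U\cong Y\times T'$ as schemes. This proves the first sentence.

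We use two theorems of Deligne. First, the image of $H^k(Z)$ in $H^k(U)$ is the part of weight $k$ \cite[3.2.17]{Del71}. Since $H^j(T')$ has weight $2j$, this part is $H^k(Y)\otimes H^0(T')$. Therefore $H^*(Z)\to H^*(Y)$ is surjective and has the same kernel as $H^*(Z)\to H^*(U)$.

Second, the kernel of restriction from $Z$ to an open subset is the sum of the Gysin images of resolutions of the components of the complement \cite[8.2.8]{Del74}. So the kernel for $U$ is the sum of the kernels for the $U_i$. The map $\varphi$ is proper, and a one-parameter subgroup of $T$ contracts the $i$th chart to $[e_i]$. Hence restriction gives $H^*(U_i)\cong H^*(Y^i)$, and
\begin{equation}\label{kerZ}
\ker\big(H^*(Z)\to H^*(Y)\big)=\sum_i\ker\big(H^*(Z)\to H^*(Y^i)\big).
\end{equation}

The class $\eta=\varphi^*c_1(\mathcal O(1))$ vanishes on all fibres of $\varphi$, and $H^*(Z)=\pi^*H^*(X)+\eta H^*(Z)$. So $\iota^*$ is surjective, and $\iota_*$ is injective by duality. Let $K_i$ be the kernel of $H^*(X)\to H^*(Y^i)$. By \eqref{kerZ} we have $K_i\subset\ker\iota^*$. Conversely, if $\iota^*\alpha=0$, then \eqref{kerZ} provides $\alpha_i\in K_i$ with $\pi^*(\alpha-\sum\alpha_i)\in\eta H^*(Z)$, and then $\alpha-\sum\alpha_i\in K_1$. Thus $\ker\iota^*=\sum K_i$. Taking annihilators gives \eqref{inter}.
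\end{proof}

Since $\iota_*\iota^*\alpha=[Y]\alpha$, the ring $H^*(Y)$ is the quotient of $H^*(X)$ by the annihilator of $[Y]$. The class $[Y]$ is represented by the dot-invariant tuple $\prod_{\mu_i<0}(-t_i)$. So the dot action descends to $H^*(Y)$, and $\iota_*$ is equivariant.

\section{Spectral decomposition of quasi-invariants}\label{sec:spec}

By (II), the tuple
$$
\bpsi_\mu=x^{-t}\psi(\mu+t,x)=x^\mu P(\mu+t,x),\qquad\mu\in S_N\lambda,
$$
satisfies \eqref{GKM}. It is thus a class $\bpsi(x)\in H_T^*(X_\lambda)\otimes\C[x^{\pm1}]$. For $\alpha\in H^*(X_\lambda)$ with any equivariant lift $(\alpha_\mu)$, define
\begin{equation}\label{Psi}
\Psi(\alpha)=\int_{X_\lambda}\alpha\,\bpsi(x)=\lim_{t\to0}\sum_{\mu\in S_N\lambda}\frac{\alpha_\mu(t)}{\varepsilon_\mu(t)}\,\psi(\mu+t,x).
\end{equation}
This is a homogeneous Laurent polynomial of degree $\sum\lambda_i+M$. The sum in \eqref{Psi} is $x^t$ times an equivariant integral, so it is holomorphic in $t$ and $\log x$. Lemma \ref{psi} now shows that $\Psi(\alpha)\in\tQ_m$ and that $\Psi$ is $S_N$-equivariant. Applying $\cL_p$ under the limit, we get
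\begin{equation}\label{action}
\cL_p\Psi(\alpha)=\Psi\big(\kappa_\lambda(p)\alpha\big),\qquad p\in\cR_m.
\end{equation}

\begin{proposition}\label{laurent}
For every $\mu\in\Z^N$ we have
\begin{equation}\label{lead}
\Psi([\overline C_\mu])=c_\mu x^{\mu+m\delta}+\sum_{\beta<\mu+m\delta}c_{\mu\beta}x^\beta,\qquad c_\mu\ne0.
\end{equation}
The map $\Psi\colon\bigoplus_\lambda H^*(X_\lambda)\to\tQ_m$ is an isomorphism.
\end{proposition}

\begin{proof}
The equivariant class of $\overline C_\mu$ vanishes at $F_{\mu'}$ unless $\mu'\le\mu$. At $F_\mu$ it is the product of the weights normal to $C_\mu$. By Lemma \ref{psi}(2), only exponents $\beta\le\mu+m\delta$ occur in \eqref{Psi}, and
$$
c_\mu=\lim_{t\to0}P_{m\delta}(\mu+t)\prod_{i<j,\ \mu_i-\mu_j\in\{1,\dots,m\}}(t_i-t_j)^{-1}.
$$
The product cancels exactly those factors of $P_{m\delta}(\mu+t)$ which vanish at $t=0$. This proves \eqref{lead} and the injectivity of $\Psi$.

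By Lemma \ref{psi}(3), $\tQ_m$ is the sum of the generalised eigenspaces of $\cH_N$. By \eqref{tri}, a non-zero element of the generalised eigenspace with eigenvalue $c$ has leading exponent $\mu+m\delta$ with $h(\mu)=c$. So the dimension of this space is at most the number of $\mu\in\Z^N$ with $h(\mu)=c$, which is finite. By \eqref{action}, the functions \eqref{lead} provide this many independent elements.
\end{proof}

\begin{proposition}\label{poly}
We have $\Psi^{-1}(\cQ_m)=\bigoplus_\lambda\iota_*H^*(Y_\lambda)$.
\end{proposition}

\begin{proof}
Let $f=\sum_{\mu\in\Z^N}b_\mu\Psi([\overline C_\mu])$ be a finite sum. We claim that $f$ contains no negative powers of $x_N$ if and only if $b_\mu=0$ whenever $\mu_N<0$.

Since $\beta\le\mu+m\delta$ implies $\beta_N\ge\mu_N$, the condition is sufficient. If it fails, choose $\mu$ maximal with $b_\mu\ne0$ and $\mu_N<0$. Only terms with $\mu'\ge\mu$ can contribute to the coefficient of $x^{\mu+m\delta}$, and they have $\mu'_N<0$. So this coefficient is $b_\mu c_\mu\ne0$, and the claim follows.

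By \eqref{cell}, the closed subvariety $Y^N\subset X_\lambda$ is the union of the cells $C_\mu$ with $\mu_N\ge0$. Hence $\Psi(\alpha)$ has no negative powers of $x_N$ precisely when each component of $\alpha$ comes from $H_*(Y^N)$. By Lemma \ref{psi}(1), definition \eqref{Psi} does not depend on the ordering of the coordinates, so the same holds for each $x_i$ and $Y^i$. It remains to apply \eqref{inter}.
\end{proof}

We write $\Psi_Y=\Psi\circ\iota_*$, so that $\Psi_Y(\alpha)=\int_{Y_\lambda}\alpha\,\bpsi(x)$. Explicitly,
\begin{equation}\label{explicit}
\Psi_Y\big(\iota^*\kappa_\lambda(p)\big)=\lim_{t\to0}\sum_{\mu\in S_N\lambda}\frac{p(\mu+t)\prod_{\mu_i<0}(-t_i)}{\varepsilon_\mu(t)}\,\psi(\mu+t,x).
\end{equation}

\section{The Lassalle--Nekrasov correspondence and Jordan blocks}\label{sec:LN}

The operator $L$ preserves $\cQ_m$ and lowers the degree by two. By \cite[Proposition 4.6]{FHV21}, the Hermitisation map is the automorphism $\chi_H=e^{-L/2}$ of this space. We need a standard property of differential operators on quasi-invariants, cf.\ \cite{BEG03}.

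\begin{lemma}\label{order}
Let $Q\subset\C[x]$ be a subspace containing $A\,\C[x]$ for some polynomial $A\ne0$. Let $D\ne0$ be a homogeneous differential operator with rational coefficients which preserves $Q$ and lowers the degree by $j$. Then the order of $D$ is at least $j$.
\end{lemma}

\begin{proof}
For every $n$ the operator $D^n\circ A$ preserves $\C[x]$, so it has polynomial coefficients. If $s$ is the principal symbol of $D$, then $s^nA$ is a polynomial for all $n$. Hence $s$ is a polynomial. Its degree in $x$ is the order of $D$ minus $j$.
\end{proof}

For $p\in\cR_m$ of degree $d$ we define, by the formula used in \cite{BF97,FHV21} for symmetric $p$,
\begin{equation}\label{LH}
\cL_p^{\cH}=\sum_{k=0}^d\frac{(-1)^k}{2^kk!}\,\ad_L^k\,\cL_p .
\end{equation}

\begin{theorem}\label{main}
The following statements hold for all $N$ and all $m\ge1$.
\begin{enumerate}
\item For every $p\in\cR_m$ the operators $\cL_p$ and $\cL_p^{\cH}$ preserve $\cQ_m$, and diagram \eqref{diagram} commutes. The operators $\cL_p^{\cH}$ form a commutative algebra containing $E-L$, and $\cL_p^{\cH}$ has highest order term $(-1)^{\deg p}\,\bar p(\partial_1^2,\dots,\partial_N^2)$.
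\item The maps $\Psi_Y$ and $\chi_H\Psi_Y$ are $S_N$-equivariant isomorphisms
$$
\bigoplus_\lambda H^*(Y_\lambda)\to\cQ_m .
$$
They carry multiplication by $\iota^*\kappa_\lambda(p)$ to $\cL_p$ and to $\cL_p^{\cH}$ respectively. The image of $H^*(Y_\lambda)$ is the joint generalised eigenspace of the symmetric integrals with eigenvalues $p(\lambda)$, and it is a free module of rank one over the algebra of operators induced on it by $\cR_m$.
\item A linear operator on $\cQ_m$ which commutes with all $\cL_p$, $p\in\cR_m$, agrees with one of them on any given finite-dimensional subspace. The same holds for the operators $\cL_p^{\cH}$.
\item Let $Y_\lambda$ be non-empty, with dimension $n$ and Betti numbers $b_k$. On the corresponding generalised eigenspace, $\cH_N=\cL_h$ and $\cL_h^{\cH}$ have $b_{2k}-b_{2k-2}$ Jordan blocks of size $n-2k+1$ for $0\le k\le n/2$, and no others. The multiplicity space of the blocks of this size is the $S_N$-module $H^{2k}(Y_\lambda)/\omega_\lambda H^{2k-2}(Y_\lambda)$.
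\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{Y}, \ref{laurent} and \ref{poly}, the map $\Psi_Y$ is an equivariant isomorphism onto $\cQ_m$. Formula \eqref{action} and the projection formula give
$$
\cL_p\Psi_Y(\alpha)=\Psi_Y\big(\iota^*\kappa_\lambda(p)\,\alpha\big).
$$
In particular, $\cL_p$ preserves $\cQ_m$.

The operator $\ad_L^k\cL_p$ preserves $\cQ_m\supset A_m^2\C[x]$, lowers the degree by $2k$, and has order at most $d+k$. By Lemma \ref{order} it vanishes for $k=d+1$. Therefore $\cL_p^{\cH}=e^{-L/2}\cL_pe^{L/2}$ on $\cQ_m$. A differential operator is determined by its action on $\cQ_m$, so $p\mapsto\cL_p^{\cH}$ is an algebra homomorphism. The term of \eqref{LH} with $k=d$ has symbol
$$
\frac{(-1)^d}{d!}\Big(\sum\xi_i\partial_{x_i}\Big)^d\,\bar p(x_1\xi_1,\dots,x_N\xi_N)=(-1)^d\bar p(\xi_1^2,\dots,\xi_N^2).
$$
For $p=\sum\mu_i+M$ we have $\cL_p=E$ and $\cL_p^{\cH}=E-L$. This proves (1).

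By Propositions \ref{onto} and \ref{Y}, the algebra $\cR_m$ maps onto any finite sum of the rings $H^*(Y_\lambda)$. For symmetric $p$ the class $\kappa_\lambda(p)-p(\lambda)$ is nilpotent, and symmetric polynomials separate the orbits $S_N\lambda$. This proves (2).

An operator commuting with all the integrals preserves each $H^*(Y_\lambda)$ and commutes with all multiplications in this ring. So it is multiplication by the image of $1$, and the same surjectivity gives (3).

Finally, $\cH_N-h(\lambda)$ acts as multiplication by the invariant ample class $2\iota^*\omega_\lambda$. The odd cohomology of $Y_\lambda$ vanishes because $\iota^*$ is surjective. So (4) is the hard Lefschetz theorem.
\end{proof}

Part (1) restricted to $p\in\Lambda_N$ is \cite[Theorem 5.5]{FHV21}. Part (3) fails for the symmetric integrals alone when $N\ge2$, since they commute with $S_N$.

\begin{corollary}
\begin{enumerate}
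\item The variety $Y_\lambda$ is non-empty if and only if $\lambda$ is a rearrangement of $\beta-m\delta$ for a partition $\beta$ with at most $N$ parts.
\item The space $\Psi_Y(H^*(Y_\lambda))$ is obtained by applying the integrals to one symmetric polynomial, namely \eqref{explicit} with $p=1$.
\item The joint eigenspaces of all $\cL_p^{\cH}$ in $\cQ_m$ are one-dimensional. They are spanned by the $m$-Hermite polynomials $\chi_H\psi(\mu,\cdot)$, for those $\mu\in\Z^N$ for which $\psi(\mu,\cdot)$ is a polynomial.
\end{enumerate}
\end{corollary}

\begin{proof}
The class $1\in H^*(Y_\lambda)$ is invariant and generates the ring, which gives (2). If $Y_\lambda\ne\emptyset$, the leading exponent of the symmetric polynomial $\Psi_Y(1)$ is a partition, and by \eqref{lead} it lies in $S_N\lambda+m\delta$. Conversely, the spectral components of the monomial symmetric polynomial with leading exponent $\beta$ have distinct leading exponents, so one of them has leading exponent $\beta$. This proves (1).

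The joint eigenvectors of all multiplications in $H^*(Y_\lambda)$ are the multiples of the point classes of its connected components, and different components give different eigenvalues. The class of a point in the component of $X_\lambda$ containing $F_\mu$ is sent by $\Psi$ to $\psi(\mu,x)$. This proves (3).
\end{proof}

To make Theorem \ref{main}(4) explicit we compute the graded characters
$$
\tau_\lambda^X(w)=\sum_kq^k\operatorname{tr}\big(w\,|\,H^{2k}(X_\lambda)\big),\qquad
\tau_\lambda^Y(w)=\sum_kq^k\operatorname{tr}\big(w\,|\,H^{2k}(Y_\lambda)\big).
$$
The first formula below determines $\tau^X_\lambda$. For distinct $\lambda_i$ it is a form of the Shareshian--Wachs conjecture \cite{SW16}, proved by Brosnan and Chow \cite{BC18} and by Guay-Paquet \cite{GP16}; for partial flags see \cite{KL24}. Quasi-invariants give a short proof of it.

\begin{proposition}\label{char}
\begin{enumerate}
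\item For a standard Young subgroup $W\subset S_N$ we have
$$
\sum_kq^k\dim H^{2k}(X_\lambda)^W=\sum_\mu q^{\ell(\mu)},
$$
where $\mu\in S_N\lambda$ satisfies $\mu_{i+1}\le\mu_i+m$ whenever $s_{i,i+1}\in W$.
\item For $w\in S_N$, acting on $V$ by permutations, we have
$$
\det(q-w)\,\tau_\lambda^Y(w)=\sum_K(-1)^{c(K)}\sum_{\lambda',\lambda''}q^{r(\lambda')+\ell(\lambda',\lambda'')}\,\tau^X_{\lambda'}(w|_K)\,\tau^X_{\lambda''}(w|_{K^c}).
$$
Here $K$ runs over the $w$-stable subsets of $\{1,\dots,N\}$, and $c(K)$ is the number of cycles of $w$ outside $K$. The inner sum is over the splittings of the multiset $\lambda$ into $\lambda'$ and $\lambda''$ with $\lambda'$ of size $|K|$, and $\ell(\lambda',\lambda'')=\#\{(i,j):0<\lambda''_j-\lambda'_i\le m\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The leading exponent of an element of $\tQ_m^W$ is weakly decreasing in each block of $W$. Every such exponent occurs: multiply $W$-invariant Laurent polynomials by $\prod(x_i-x_j)^{2m+1}$, taken over $i<j$ in different blocks. On the other hand, $\tQ_m^W$ is the direct sum of the spaces $\Psi(H_{2k}(X_\lambda)^W)$. By \eqref{lead}, the leading exponents in such a space have the form $\mu+m\delta$ with $\mu\in S_N\lambda$ and $\ell(\mu)=k$. These sets of exponents are disjoint for different $(\lambda,k)$, and the dimension of a space is the number of its leading exponents. This proves (1) with $H_{2k}$ in place of $H^{2k}$, and the two representations are dual.

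For (2) we count points over a large finite field $\F_q$. Choose a regular semisimple matrix $S$ over $\F_q$ whose eigenlines are permuted by Frobenius according to $w$, and a cyclic vector $v$. The smoothness arguments of Section \ref{sec:Hess} work in any characteristic. So the varieties \eqref{XY} form smooth projective families over the connected $\Z$-scheme of pairs consisting of a regular semisimple matrix and a cyclic vector. By smooth proper base change, the \'etale cohomology of $Y$ is again the quotient of that of $X$ by the annihilator of $[Y]$. In the description \eqref{GKM}, Frobenius acts in degree $2k$ as $q^k$ times the dot action of $w^{\pm1}$. The trace formula gives $|X(\F_q)|=\tau^X_\lambda(w)$ and $|Y(\F_q)|=\tau^Y_\lambda(w)$.

The centraliser of $S$ has $\det(q-w)$ rational points and acts simply transitively on cyclic vectors. Hence the left-hand side of (2) counts the pairs $(F,u)$ with $F\in X(\F_q)$ and $u\in F^0$ cyclic. Let $V_K$ be the $S$-stable subspace corresponding to $K$. By inclusion--exclusion this number equals
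$$
\sum_K(-1)^{c(K)}\sum_{F\in X(\F_q)}q^{\dim F^0\cap V_K}.
$$
The flags $F$ for which $F\cap V_K$ has type $\lambda'$ form a Bia{\l}ynicki-Birula stratum for the one-parameter group scaling $V_K$. This stratum is an affine bundle over $X_{\lambda'}\times X_{\lambda''}$. Its rank is the number $\ell(\lambda',\lambda'')$ of tangent lines $\Hom(\C e_i,\C e_j)$ with $i\notin K$, $j\in K$. On it $\dim F^0\cap V_K=r(\lambda')$. So (2) holds for infinitely many $q$, and hence identically.
\end{proof}

For example, let $m=1$. For $\lambda=\delta$, the variety $Y_\lambda=X_\lambda$ is the permutohedral toric variety, whose Betti numbers are the Eulerian numbers \cite{DPS92}. For $N=4$ they are $1,11,11,1$, so we get one block of size $4$ and ten blocks of size $2$. For $\lambda=(2,1,0,-1)$, the variety $Y_\lambda$ is a plane blown up at six points, so we get one block of size $3$ and six blocks of size $1$.

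\section{The bilinear form and the rational Baker--Akhiezer function}\label{sec:form}

We recall the following from \cite[Section 4]{FHV21}. To each homogeneous $f\in\cQ_m$ corresponds an operator $L_f$ with highest order term $f(\partial_1,\dots,\partial_N)$, which preserves $\cQ_m$ and lowers the degree by $\deg f$. The map $f\mapsto L_f$ is multiplicative. The canonical bilinear form is $(f,g)_m=(L_fg)(0)$, and its reproducing kernel is a constant multiple of the rational BA function $\phi(x,y)$.

Define
$$
\rho(\mu)^{-1}=\prod_i\Gamma(\mu_i+1)\prod_{i\ne j}\prod_{s=1}^m(\mu_i-\mu_j-s),\qquad
G_\mu(t)=\frac{\prod_{\mu_i<0}(-t_i)}{\varepsilon_\mu(t)\,\rho(\mu+t)}\quad(\mu\in S_N\lambda).
$$
Each $G_\mu$ is holomorphic and non-zero at $t=0$. Since $G_{w\mu}(wt)=G_\mu(t)$, this tuple satisfies \eqref{GKM}. It defines an invertible class $G\in H^*(Y_\lambda)$.

\begin{theorem}\label{form}
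The spaces $\Psi_Y(H^*(Y_\lambda))$ are mutually orthogonal, and
$$
\big(\Psi_Y(\alpha),\Psi_Y(\alpha')\big)_m=c\int_{Y_\lambda}G\,\alpha\,\alpha',\qquad\alpha,\alpha'\in H^*(Y_\lambda),
$$
where $c\ne0$ depends only on $N$ and $m$. In particular, all $\cL_p$ with $p\in\cR_m$ are self-adjoint. Up to a constant factor, $\phi(x,y)$ equals $\Phi=\sum_\lambda\Phi_\lambda$, where
$$
\Phi_\lambda(x,y)=\lim_{t\to0}\sum_{\mu\in S_N\lambda}\rho(\mu+t)\,\psi(\mu+t,x)\,\psi(\mu+t,y).
$$
\end{theorem}

\begin{proof}
Let $B$ be the form on $\cQ_m$ which is the orthogonal sum of the forms $\int_{Y_\lambda}G\alpha\alpha'$. It is symmetric, graded and non-degenerate, and all $\cL_p$ are self-adjoint for it. By localisation, $\Phi_\lambda=\int_{Y_\lambda}G^{-1}\bpsi(x)\bpsi(y)$. Hence $\Phi$ is the reproducing kernel of $B$. It suffices to prove that $B(f,g)=B(1,1)(f,g)_m$. We denote adjoints with respect to $B$ by a star.

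We first show that $\partial=\sum\partial_i$ is adjoint to multiplication by $\sigma=\sum x_i$. Apply $\cH_N-h(\mu)$ to \eqref{pieri} with the lower signs, and use
$$
\Big[\cH_N,\sum x_i^{-1}\Big]=-2\partial+\big(1-m(N-1)\big)\sum x_i^{-1}.
$$
This gives $\partial\psi(\mu,x)=\sum_i\mu_ia_i^-(\mu)\psi(\mu-e_i,x)$. Directly from the definitions,
\begin{equation}\label{balance}
\rho(\mu)\,\mu_i\,a_i^-(\mu)=\rho(\mu-e_i)\,a_i^+(\mu-e_i).
\end{equation}
Restrict $t$ to a generic line through the origin and put $u=\mu+t$. Let $\Theta_{\lambda\lambda'}$ be the constant term of the Laurent expansion along this line of
$$
\sum\rho(u)\,u_i\,a_i^-(u)\,\psi(u-e_i,x)\,\psi(u,y),
$$
where the sum is over the pairs $(\mu,i)$ with $\mu\in S_N\lambda$ and $\mu-e_i\in S_N\lambda'$. It is a generalised eigenfunction of the symmetric integrals, with eigenvalues $p(\lambda')$ in $x$ and $p(\lambda)$ in $y$. By the formula for $\partial\psi$, and by \eqref{pieri} and \eqref{balance}, we have the finite sums
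$$
\partial_x\Phi_\lambda=\sum_{\lambda'}\Theta_{\lambda\lambda'},\qquad\sigma(y)\Phi_{\lambda'}=\sum_\lambda\Theta_{\lambda\lambda'}.
$$
So $\partial_x\Phi$ and $\sigma(y)\Phi$ have the same spectral components, and $\partial=\sigma^*$.

Now let $f\in A_m^2\C[x]$ be homogeneous of degree $d$. Then $f=\bar p$ for some $p\in\cR_m$, since $\cR_m$ contains all multiples of $\prod_{i\ne j}\prod_{s=1}^m(\mu_i-\mu_j-s)$. The operator $\ad_\partial^d\cL_p$ preserves $\cQ_m$, lowers the degree by $d$, and has symbol $d!f(\xi)$. By Lemma \ref{order} it equals $d!L_f$. Its adjoint is the $d$-fold commutator
$$
[\cdots[\cL_p,\sigma],\dots,\sigma]=d!f(x).
$$
Thus $f^*=L_f$.

For an arbitrary $f\in\cQ_m$ and $A=A_m^2$ we obtain $f^*A^*=(Af)^*=L_{Af}=L_fA^*$. The operator $A^*$ is surjective, being adjoint to an injective graded map. So $f^*=L_f$ for all $f\in\cQ_m$, and $B(f,g)=B(1,L_fg)=B(1,1)(f,g)_m$.
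\end{proof}

By \cite[Theorem 4.7]{FHV21}, the map $\chi_H$ takes the canonical form to a multiple of the contour integral form of the harmonic system. So Theorem \ref{form} also gives the orthogonality relations for the generalised eigenfunctions $\chi_H\Psi_Y(\alpha)$.

\section{Root systems $B_N$ and $D_N$}\label{sec:BD}

Let $\mathcal A$ consist of the vectors $e_i\pm e_j$, $i<j$, with multiplicity $m$, and the vectors $e_i$ with multiplicity $n\in\Z_{\ge0}$. The case $n=0$ is $D_N$. The algebra $\cQ_{\mathcal A}$ consists of the polynomials $f$ such that $f-s_\alpha f$ is divisible by $(\alpha,x)^{2m_\alpha+1}$ for all $\alpha\in\mathcal A$. In this section
$$
L=\sum_i\partial_i^2-\sum_{\alpha\in\mathcal A}\frac{2m_\alpha}{(\alpha,x)}\partial_\alpha,\qquad\chi_H=e^{-L/2},
$$
and $\cL_p$, $p\in\cR_m$, denotes the operator of Section \ref{sec:BA} written in the variables $u_i=x_i^2$. We define $\cL_p^{\cH}$ by \eqref{LH}. For invariant polynomials the correspondence below is the Laguerre case of \cite{BF97}.

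\begin{theorem}
The operators $\cL_p$ and $\cL_p^{\cH}$, $p\in\cR_m$, preserve $\cQ_{\mathcal A}$, and $\cL_p^{\cH}\chi_H=\chi_H\cL_p$. The operators $\cL_p^{\cH}$ commute and include $E-L$. There is an isomorphism
$$
\cQ_{\mathcal A}\cong\bigoplus_{I\subset\{1,\dots,N\}}\ \bigoplus_{\lambda',\lambda''}H^*(Y_{\lambda'}\times Y_{\lambda''}),
$$
where $\lambda'$ and $\lambda''$ have $N-|I|$ and $|I|$ entries. Under it the $\cL_p$ act by cup products, and $\cR_m$ maps onto any finite sum of these rings. The family is maximal in the sense of Theorem \ref{main}(3). The Jordan blocks of $\cL_h$ and $\cL_h^{\cH}$ are given by the Betti numbers of $Y_{\lambda'}\times Y_{\lambda''}$ as in Theorem \ref{main}(4).
\end{theorem}

\begin{proof}
Decompose $\cQ_{\mathcal A}$ under the group of sign changes, and consider the component which is odd exactly in the variables $x_i$, $i\in I$. The conditions for the roots $e_i$ say that its elements lie in $u^a\C[u]$, where $a_i=n+\frac12$ for $i\in I$ and $a_i=0$ otherwise. The conditions for $e_i+e_j$ follow from those for $e_i-e_j$ by a sign change. So this component consists of the type $A$ quasi-invariants in $u^a\C[u]$. These are the twisted quasi-invariants of \cite{BEF20}.

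We repeat the arguments of Sections \ref{sec:Hess} and \ref{sec:spec} with $\Z^N$ replaced by $a+\Z^N$. The orbit $S_N\lambda$ is replaced by the set $O$ of $\mu$ such that the restrictions of $\mu-a$ to $I^c$ and $I$ are rearrangements of $\lambda'$ and $\lambda''$. The only new feature is that $\mu_i-\mu_j\notin\Z$ for $i\in I$, $j\notin I$. For such pairs there is no condition \eqref{GKM}, no factor in $\varepsilon_\mu$, and no vanishing factor in $P_{m\delta}(\mu+t)$.

Consequently the tuples indexed by $O$ describe $H_T^*(X_{\lambda'}\times X_{\lambda''})$. The completion of $\cR_m$ at $S_N\mu$ is the product of the corresponding completed rings over the subsets $I$ of the given size. So Proposition \ref{onto} holds, with the ample class $\omega_{\lambda'}+\omega_{\lambda''}$. Formula \eqref{lead} holds for the products of cells, and the same count as in Proposition \ref{laurent} shows that they give a basis of the quasi-invariants in $u^a\C[u^{\pm1}]$.

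The proof of Proposition \ref{poly} shows that $\Psi(\alpha)$ has no powers of $u_i$ below $a_i$ if and only if $\alpha$ comes from the subvariety $Y^i$ of the factor containing $i$, multiplied by the other factor. By \eqref{inter} and the K\"unneth formula, these conditions for all $i$ cut out $\iota_*H^*(Y_{\lambda'})\otimes\iota_*H^*(Y_{\lambda''})$. This gives the decomposition.

Lemma \ref{order} applies to $\cQ_{\mathcal A}$, and $E=\cL_p$ for $p=2\sum\mu_i+2M$. The remaining statements now follow as in the proof of Theorem \ref{main}.
\end{proof}

\section{Concluding remarks}

We have found the spectral form of the quasi-invariant Lassalle--Nekrasov correspondence for all classical root systems with integer multiplicities. Two questions are not settled here.

The formula for $\tau_\lambda^Y$ in Proposition \ref{char} is an alternating sum. It would be good to have a positive rule for the multiplicities, like the tableau rule of \cite{SW16} for $\tau_\lambda^X$.

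We have also not treated the deformed Calogero--Moser systems of \cite[Section 8]{FHV21}. Some of them have trigonometric BA functions with conditions similar to (II), see \cite{Cha00,Fei05}. To apply the present method one would need varieties whose equivariant cohomology is described by those conditions.

\end{document}
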